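\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}

\title[The Newhouse dichotomy for 4-dim Hamiltonians]
{A short proof of the Newhouse dichotomy for Hamiltonians on symplectic $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bessa and Lopes Dias on $C^2$ Hamiltonians of compact symplectic $4$-manifolds: a small perturbation creates an elliptic closed orbit through any open set that meets a far from Anosov regular energy surface.
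The proof only requires the surface not to be Anosov.
Apart from the closing lemma it uses a single one-parameter perturbation, which turns the absence of elliptic orbits into a norm bound for a self-adjoint operator.
\end{abstract}

\maketitle

\section{Introduction}

Uniform hyperbolicity and elliptic closed orbits are two features of a Hamiltonian flow that survive small perturbations, and they cannot coexist on an energy surface.
The Newhouse dichotomy says that, generically and in low regularity, one of them is always present: either the dynamics is Anosov or elliptic orbits are dense.

Newhouse proved this for $C^1$-generic symplectomorphisms and outlined a version for Hamiltonian flows~\cite{N}.
Divergence-free $3$-flows were treated by Bessa and Duarte~\cite{BD}, and Hamiltonians on $4$-manifolds by Bessa and Lopes Dias~\cite{BLD}.
The proof in~\cite{BLD} has two cases in which a closed orbit is made elliptic, namely small angles and lack of domination, both handled with Vivier's version of Franks' lemma~\cite{V}.
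The remaining case is excluded by the closing lemma and the Bochi--Ma\~n\'e theorem for Hamiltonians~\cite{BJD}.
The closest later results, on Hamiltonians all of whose closed orbits are robustly hyperbolic~\cite{BFR,BRT} and on higher dimensions~\cite{BRT2}, also go through Franks' lemma and dominated splittings.

Our proof uses no Franks' lemma, dominated splittings, Lyapunov exponents or Kupka--Smale theorem, and it has no case distinction.
Given a closed orbit, we add to the Hamiltonian $\lambda$ times half the squared distance to the orbit, suitably cut off.
If no small $\lambda$ makes the orbit elliptic, then a self-adjoint boundary value problem has no small eigenvalue.
This gives an integral inequality for the linearized flow, with a constant independent of the orbit.
The inequality passes to limits and implies hyperbolicity.
We quote the closing lemma, in its weakest form, and otherwise only textbook facts.

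\medskip

Throughout, $(M,\omega)$ is a compact symplectic $4$-manifold with smooth, possibly empty, boundary.
For $2\le s\le\infty$, the space $C^s(M,\Rr)$ of Hamiltonians consists of the $C^s$ functions that are constant on $\partial M$, and it carries the $C^2$ topology.
A \emph{regular energy surface} is a connected component of a level set on which there is no critical point.
It is \emph{Anosov} if it is a uniformly hyperbolic set of the flow.

\begin{maintheorem}\label{thm1}
Let $H\in C^s(M,\Rr)$, $2\le s\le\infty$, and let $\EE$ be a regular energy surface of $H$ which is not Anosov.
For every open set $U\subset M$ meeting $\EE$, there are $C^\infty$ Hamiltonians arbitrarily $C^2$-close to $H$ with an elliptic closed orbit through $U$.
\end{maintheorem}

This contains~\cite[Theorem 1]{BLD}, where $\EE$ is assumed to be \emph{far from Anosov}, that is, outside the closure of the Anosov surfaces.
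The generic dichotomy follows by the usual Baire argument.

\begin{maintheorem}\label{thm2}
For $H$ in a residual subset of $C^s(M,\Rr)$, $2\le s\le\infty$, a residual subset of $M$ is covered by regular energy surfaces each of which is Anosov or contains a dense set of elliptic periodic points.
\end{maintheorem}

In~\cite[Theorem 2]{BLD} the second alternative is worded as the generic point being itself elliptic.
Elliptic orbits lie on countably many cylinders and so form a meagre set.
That alternative should therefore be read as the point being a limit of elliptic points of its surface, and in this form it is contained in Theorem~\ref{thm2}.

Several of the ideas below have a history.
Obtaining hyperbolicity from uniform estimates on the closed orbits of nearby systems is Ma\~n\'e's strategy~\cite{M}.
The link between hyperbolicity and spectral gaps is due to Mather~\cite{Ma} and Johnson~\cite{J}, and boundary value problems like ours belong to Krein's theory of stability zones (see~\cite{YS}).
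Lemma~\ref{hyp} is a variant of criteria of Datko~\cite{Da} and of Sacker and Sell~\cite{SS}.
Results like Lemma~\ref{interior} are well known (see~\cite{F,X}), and we prove it with Bony's touching ball~\cite{Bo}.
What we contribute is the use of the spectral argument, in Proposition~\ref{gap}, to replace the perturbation theory of the earlier proofs.

\medskip

Section~\ref{prelim} fixes notation and describes the perturbations.
Theorem~\ref{thm1} is proved in section~\ref{proof1} and Theorem~\ref{thm2} in section~\ref{proof2}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and hyperbolic sets}

We embed $M$ in some $\Rr^N$ and use the induced metric, scaled so that $|\omega(u,v)|\le\|u\|\,\|v\|$.
The vector field $X_H$ is given by $\omega(X_H,\cdot)=dH$, and $\varphi_H^t$ is its flow.
The flow preserves the Liouville measures on $M$ and on each regular energy surface.
Such a surface is a closed $3$-manifold, which either lies in the interior of $M$ or is a component of $\partial M$.

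At a regular point $x$, let $\NN_x$ be the orthogonal complement of $X_H(x)$ in $\ker dH(x)$.
We identify this plane with $\ker dH(x)/\Rr X_H(x)$.
The derivative of the flow induces the \emph{transversal linear Poincar\'e flow}
$$
\Phi_H^t(x)\colon\NN_x\to\NN_{\varphi_H^t(x)},
$$
which preserves the area form $\omega|_{\NN}$.
We write $\Phi_H^tv$ for $\Phi_H^t(x)v$.

A compact invariant subset $\Lambda$ of a regular energy surface $\EE$ is \emph{hyperbolic} if $\NN_\Lambda=\NN^s\oplus\NN^u$, where $\NN^s$ and $\NN^u$ are invariant line bundles, contracted at a uniform exponential rate in forward and in backward time respectively.
This is equivalent to having a hyperbolic splitting $T_\Lambda\EE=E^s\oplus\Rr X_H\oplus E^u$ for the flow~\cite[Proposition 1.1]{Do}.
By the stable manifold theorem~\cite[\S6.1]{FH}, through each $x\in\Lambda$ there then pass $C^1$ open arcs $W^s(x),W^u(x)\subset\EE$, tangent to $E^s_x$ and $E^u_x$ and depending continuously on $x$.
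For $y\in W^s(x)$ the distance from $\varphi_H^t(y)$ to $\varphi_H^t(x)$ tends to $0$ as $t\to+\infty$, and likewise for $W^u(x)$ as $t\to-\infty$.

\subsection{Elliptic closed orbits}\label{ell}

The \emph{multipliers} of a closed orbit $\Gamma$ of least period $\tau$ are the eigenvalues of $\Phi_H^\tau(p)$, $p\in\Gamma$.
Their product is $1$.
The orbit and its points are \emph{elliptic} if the multipliers are not real, in which case they are simple and of modulus $1$.

By the implicit function theorem, an elliptic orbit in the interior of $M$ continues to an elliptic orbit of every $C^2$-close Hamiltonian, on every nearby energy level.
Recall also that $C^\infty(M,\Rr)$ is dense in $C^2(M,\Rr)$.

\subsection{Two perturbations}

The first one produces closed orbits and says nothing about their multipliers.

\begin{theorem}[Closing lemma, Pugh and Robinson~\cite{PR}]\label{closing}
Let $x$ be a regular non-wandering point of $H\in C^2(M,\Rr)$ in the interior of $M$.
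There are $H_n\to H$ in $C^2(M,\Rr)$ and points $x_n\to x$ such that $x_n$ lies on a closed orbit of $H_n$.
\end{theorem}

Every point is non-wandering by Poincar\'e recurrence, and regular boundary points are limits of regular interior points.
So the conclusion holds at \emph{every} regular point $x$, with closed orbits lying in the interior of $M$.

The second perturbation is explicit.

\begin{lemma}\label{pert}
There is $C_0>0$, depending only on $M\subset\Rr^N$, with the following property.
For any $G\in C^2(M,\Rr)$ and any closed orbit $\Gamma$ of $G$ in the interior of $M$, there is $P\in C^2(M,\Rr)$ with $\|P\|_{C^2}\le C_0$ such that $\Gamma$ is a closed orbit of
$$
G_\lambda=G+\lambda P,\qquad\lambda\in\Rr,
$$
with the same parametrization and the same planes $\NN_x$.
Moreover, for $p\in\Gamma$ and $v\in\NN_p$,
\begin{equation}\label{ode}
\Phi_{G_\lambda}^tv=\Phi_G^tz(t),
\qquad\text{where}\quad\dot z=\lambda B(t)z,\quad z(0)=v,
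\end{equation}
and the invertible linear map $B(t)\colon\NN_p\to\NN_p$ is defined by
\begin{equation}\label{B}
\omega(B(t)u,w)=\langle u,w\rangle_t:=\langle\Phi_G^tu,\Phi_G^tw\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The orbit $\Gamma$ is a $C^2$ circle in $\Rr^N$.
Near it the nearest point projection $\pi$ is $C^1$, and $\rho(y)=\frac12\operatorname{dist}(y,\Gamma)^2$ has gradient $y-\pi(y)$.
So $\rho$ is $C^2$ near $\Gamma$, $\|\nabla\rho\|^2=2\rho$, and on $\Gamma$ the Hessian $D^2\rho$ is the orthogonal projection onto the normal space.

Fix a smooth $\psi$ with $\psi(s)=s$ near $0$ and $\psi(s)=0$ for $s\ge1$.
Take $0<r\le1$ so small that $\{\rho\le r^2\}$ misses $\partial M$ and lies in the region where $\rho$ is $C^2$ with $\|D^2\rho\|\le2$.
Let $P=r^2\psi(\rho/r^2)$.
Then $P$ and its derivatives
$$
\nabla P=\psi'\,\nabla\rho,
\qquad
D^2P=\psi'\,D^2\rho+r^{-2}\psi''\,\nabla\rho\otimes\nabla\rho
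$$
are bounded by a constant depending only on $\psi$.
We restrict $P$ to $M$.

Since $dP=0$ on $\Gamma$, the orbit and the planes $\NN_x$ do not change.
The variational equation along $\Gamma$ acquires the term $\lambda DX_P$, where $\omega(DX_Pu,w)=D^2P(u,w)$.
As $D^2P(X_G,\cdot)=0$, the map $DX_P$ kills $X_G$ and takes values in $\ker dG$.
It therefore induces a map $B_x$ of $\NN_x$, and $\omega(B_xu,w)=\langle u,w\rangle$ for $u,w\in\NN_x$.
Variation of constants gives~\eqref{ode} with $B(t)=\Phi_G^{-t}B_{\varphi_G^t(p)}\Phi_G^t$, and~\eqref{B} follows because $\Phi_G^t$ preserves $\omega$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{proof1}

Given $\delta>0$, call a regular point $x$ of a Hamiltonian $G$ a \emph{$\delta$-point} if
\begin{equation}\label{star}
\delta^2\int_\Rr\chi(t)^2\,\|\Phi_G^tv\|^2\,dt\le\int_\Rr\dot\chi(t)^2\,\|\Phi_G^tv\|^2\,dt
\end{equation}
for all $v\in\NN_x$ and all compactly supported Lipschitz functions $\chi\colon\Rr\to\Rr$.
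Translating $\chi$ shows that the set of $\delta$-points is invariant under the flow.

The property also passes to limits.
Suppose that $G_n\to G$ in $C^2$ and that $\delta$-points $x_n$ of $G_n$ converge to a regular point $x$ of $G$.
Any $v\in\NN_x$ is a limit of vectors $v_n$ in the corresponding planes at $x_n$, and $\Phi_{G_n}^tv_n\to\Phi_G^tv$ uniformly on the support of $\chi$.
Hence $x$ is a $\delta$-point of $G$.

\subsection{Closed orbits that cannot be made elliptic}

\begin{proposition}\label{gap}
In the setting of Lemma~\ref{pert}, suppose that $\Gamma$ is not elliptic for any $G_\lambda$ with $|\lambda|<\delta$.
Then every point of $\Gamma$ is a $\delta$-point of $G$.
\end{proposition}

\begin{proof}
After a translation of time, it suffices to prove~\eqref{star} for $p\in\Gamma$, $v\in\NN_p$ and $\chi$ supported in $[0,T]$, where $T$ is a multiple of the period.
For $|\lambda|<\delta$ the map $\Phi_{G_\lambda}^T(p)$ is a power of a map with real eigenvalues, so
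\begin{equation}\label{noi}
i=\sqrt{-1}\ \text{ is not an eigenvalue of }\ \Phi_{G_\lambda}^T(p).
\end{equation}
In particular $i-A$ is invertible, where $A=\Phi_G^T(p)$.

Extend $\omega$ and $\langle\cdot,\cdot\rangle_t$ to $\NN_p\otimes\Cc$, linearly in the first variable and antilinearly in the second.
Give $L^2([0,T],\NN_p\otimes\Cc)$ the inner product $(f,g)=\int_0^T\langle f,g\rangle_t\,dt$.
For $f$ in this space, let $Kf$ be the unique solution $z$ of
$$
\dot z=B(t)f,\qquad Az(T)=iz(0).
$$
Explicitly,
$$
(Kf)(t)=(i-A)^{-1}A\int_0^TB(s)f(s)\,ds+\int_0^tB(s)f(s)\,ds .
$$
This integral operator has a bounded kernel, so it is compact.
It is also self-adjoint.
Indeed, for $z=Kf$ and $w=Kg$, equation~\eqref{B} gives
$$
\frac{d}{dt}\,\omega(z,w)=\langle f,w\rangle_t-\langle z,g\rangle_t ,
$$
and the left side has integral zero over $[0,T]$, because
$$
\omega(z(T),w(T))=\omega(Az(T),Aw(T))=\omega(iz(0),iw(0))=\omega(z(0),w(0)).
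$$

Hence $K$ has a real eigenvalue $\mu$ with $|\mu|=\|K\|>0$.
An eigenfunction $z$ satisfies $\dot z=\mu^{-1}B(t)z$, so $z(0)\neq0$, and by~\eqref{ode}
$$
\Phi_{G_{1/\mu}}^Tz(0)=Az(T)=iz(0).
$$
By~\eqref{noi} we have $1/|\mu|\ge\delta$, that is, $\|K\|\le1/\delta$.

Finally take $f=\dot\chi\,B(t)^{-1}v$.
Then $Kf=\chi v$, since $\chi(0)=\chi(T)=0$.
Moreover
$$
\|f\|_t^2=\omega(B(t)f,f)=\dot\chi\;\omega(\Phi_G^tv,\Phi_G^tf)\le|\dot\chi|\,\|v\|_t\,\|f\|_t ,
$$
so $\|f\|_t\le|\dot\chi|\,\|v\|_t$.
The bound $\delta^2(Kf,Kf)\le(f,f)$ now yields~\eqref{star}.
\end{proof}

\subsection{Hyperbolicity}

In the next two lemmas $\EE$ is a regular energy surface of $H\in C^2(M,\Rr)$, and we drop the subscript $H$.

\begin{lemma}\label{hyp}
A compact invariant set $\Lambda\subset\EE$ consisting of $\delta$-points is hyperbolic.
\end{lemma}

\begin{proof}
Let $b$ bound $\|\Phi^t(x)\|$ for $x\in\Lambda$ and $|t|\le1$, and put $C=b^2/\delta^2$.
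Apply~\eqref{star} to the function $\chi$ that equals $1$ on $[t_1,t_2]$ and decreases linearly to $0$ on the two adjacent unit intervals.
We get
\begin{equation}\label{ends}
\int_{t_1}^{t_2}\|\Phi^tv\|^2\,dt\le C\left(\|\Phi^{t_1}v\|^2+\|\Phi^{t_2}v\|^2\right),
\qquad v\in\NN_\Lambda .
\end{equation}
Let $\NN^s_x$ and $\NN^u_x$ be the spaces of those $v\in\NN_x$ for which $\|\Phi^tv\|^2$ is integrable on $[0,\infty)$ and on $(-\infty,0]$ respectively.
They are invariant under $\Phi^t$.

For $v\in\NN_x^s$ put $I(t)=\int_t^\infty\|\Phi^rv\|^2\,dr$.
Then $\|\Phi^tv\|^2\le b^2I(t)\to0$ as $t\to\infty$.
Letting $t_2\to\infty$ in~\eqref{ends} gives $I(t)\le C\|\Phi^tv\|^2=-CI'(t)$, whence
$$
\|\Phi^tv\|^2\le b^2e^{-t/C}I(0)\le b^2Ce^{-t/C}\|v\|^2,\qquad t\ge0 .
$$
The same holds for $\NN^u_x$ in backward time.
Letting $t_1\to-\infty$ and $t_2\to\infty$ in~\eqref{ends} shows that $\NN_x^s\cap\NN_x^u=\{0\}$.

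The maps $\Phi^n(x)$ preserve $\omega$, which over $\Lambda$ is comparable to the Euclidean area of the planes $\NN$.
So there are a constant $c$ and unit vectors $v_n\in\NN_x$ with $\|\Phi^nv_n\|\le c$.
By~\eqref{ends}, $\int_0^n\|\Phi^tv_n\|^2\,dt\le C(1+c^2)$, and so any limit point of $(v_n)$ lies in $\NN^s_x$.
Thus $\NN_x^s\ne\{0\}$, and likewise $\NN_x^u\ne\{0\}$.
The two spaces are therefore complementary lines.
They vary continuously with $x$, since the exponential estimates are closed conditions.
\end{proof}

\begin{lemma}\label{interior}
If $W$ is a non-empty open invariant subset of $\EE$ and $\Lambda=\overline W$ is hyperbolic, then $\Lambda=\EE$.
\end{lemma}

\begin{proof}
Suppose that $x\in W$ is recurrent, say $\varphi^{t_n}(x)\to x$ with $t_n\to+\infty$.
For $y\in W^s(x)$ we also have $\varphi^{t_n}(y)\to x$, so $y\in W$ because $W$ is open and invariant.
Such points $x$ are dense in $\Lambda$ by Poincar\'e recurrence.
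By continuity $W^s(x)\subset\Lambda$ for all $x\in\Lambda$, and in the same way $W^u(x)\subset\Lambda$.

If $\Lambda\ne\EE$, then $\Lambda$ has a boundary point, as $\EE$ is connected.
In a chart of $\EE$ around it, choose $y\notin\Lambda$ close to that point, and let $x\in\Lambda$ be nearest to $y$ in the Euclidean distance of the chart.
The curves $W^s(x)$, $W^u(x)$ and the orbit of $x$ lie in $\Lambda$, so all three are orthogonal to $x-y$ at $x$.
Their tangents span $T_x\EE$.
Hence $x=y$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

Suppose that, for some $\epsilon>0$, no $C^\infty$ Hamiltonian $G$ with $\|G-H\|_{C^2}<\epsilon$ has an elliptic closed orbit through $U$.
By section~\ref{ell}, no $C^2$ Hamiltonian in this open ball has such an orbit in the interior of $M$.
Put $\delta=\epsilon/(2C_0)$.

Let $x\in U\cap\EE$, and take $H_n\to H$ and $x_n\to x$ from the closing lemma.
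For large $n$ we have $x_n\in U$ and $\|H_n-H\|_{C^2}<\epsilon/2$.
Apply Lemma~\ref{pert} to $H_n$ and the orbit of $x_n$.
The resulting Hamiltonians $H_n+\lambda P_n$ with $|\lambda|<\delta$ stay in the ball, so the orbit is elliptic for none of them.
By Proposition~\ref{gap}, $x_n$ is a $\delta$-point of $H_n$.
Hence $x$ is a $\delta$-point of $H$.

The $\delta$-points of $\EE$ form a closed invariant set, which therefore contains the closure of
$$
W=\bigcup_{t\in\Rr}\varphi_H^t(U\cap\EE).
$$
By Lemma~\ref{hyp} the set $\overline W$ is hyperbolic, and by Lemma~\ref{interior} it equals $\EE$.
So $\EE$ is Anosov, contrary to the hypothesis.
\qed

\section{Proof of Theorem~\ref{thm2}}\label{proof2}

We work with pairs $(p,H)$, as in~\cite{BLD}.
Let $\EE_p(H)$ be the component of the level set of $H$ through $p$.
Let $\MM\subset M\times C^s(M,\Rr)$ be the set of pairs for which $p$ is an interior point and $\EE_p(H)$ is regular.
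It is dense by smoothing and Sard's theorem.
By the implicit function theorem it is open, and $\EE_p(H)$ depends continuously on $(p,H)\in\MM$, nearby surfaces being graphs over one another.

Fix a countable basis $(U_j)$ of non-empty open subsets of $M$.
Let $\OO_j$ be the set of $(p,H)\in\MM$ such that $\EE_p(H)$ is Anosov, or misses $\overline{U_j}$, or has an elliptic point in $U_j$.
Each of these conditions is open, the first by persistence of hyperbolicity (see~\cite{BFR}) and the last by section~\ref{ell}.

To see that $\OO_j$ is dense, suppose that a non-empty open set $\VV\subset\MM$ misses it, and take $(p,H)\in\VV$.
Then $\EE_p(H)$ meets $\overline{U_j}$.
After moving $p$ slightly within $\VV$, the surface contains a point $q\in U_j$, and it is not Anosov.
Theorem~\ref{thm1}, applied to shrinking balls around $q$, gives smooth $H_n\to H$ with elliptic points $q_n\to q$.
By continuity of the surfaces there are $p_n\in\EE_{q_n}(H_n)$ with $p_n\to p$.
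Then $(p_n,H_n)\in\VV\cap\OO_j$ for large $n$, a contradiction.

Consequently, for all $j$ and $k$, the set of $H$ such that $(p,H)\in\OO_j$ for some $p\in U_k$ is open and dense in $C^s(M,\Rr)$.
Let $H$ lie in the residual intersection of these sets.
Then each slice $\{p\colon(p,H)\in\OO_j\}$ is open and dense in $M$.
If $p$ belongs to all the slices, then $\EE_p(H)$ is regular, and it is either Anosov or has an elliptic point in every $U_j$ that it meets.
\qed

\end{document}
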